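# A Short Proof of the Instance-Dependent Bounds for Certified Lipschitz Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, Cesari and Gerchinovitz (2021) showed that the number of evaluations needed to find and certify an $\varepsilon$-maximizer of an $L$-Lipschitz function $f$ on a compact set $\mathcal X\subset\mathbb R^d$ is governed by $\int_{\mathcal X}\mathrm dx/(\max f-f(x)+\varepsilon)^d$. We give a short, self-contained proof of their theorem, with better constants and without dyadic layers or packing numbers. Attach to each point the radius $\rho=(\max f-f+\varepsilon)/L$. The points selected by certified DOO are the centers of disjoint balls with radii proportional to $\rho$. The points used by any certified algorithm are the centers of balls of radius $\rho$ that cover $\mathcal X$. Integrating $\rho^{-d}$ over these balls gives both bounds. The main simplification is in the upper bound. The lower-bound proof shortens an argument of Zhao (2026) and, like it, loses no logarithmic factor.

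## 1 Introduction

When a function is costly to evaluate, one wants to maximize it with few evaluations and to know when it is safe to stop. For Lipschitz functions, the observed values can prove that a recommended point is nearly optimal. Bachoc et al. (2021) determined, for each function, roughly how many evaluations such a proof takes. Their answer is a single integral, which they reach through a sum of packing numbers over many scales.

This paper derives the integral directly. We first recall the model.

### 1.1 Setting: Lipschitz Maximization with Certificates

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, a non-empty compact set $\mathcal X\subset\mathbb R^d$, and a number $L>0$.

**Lipschitz assumption.** Write $\mathrm{Lip}(f)$ for the least Lipschitz constant of $f\colon\mathcal X\to\mathbb R$. The learner knows $L$. The upper bounds below need only $\mathrm{Lip}(f)\le L$, while the lower bound uses a strict inequality.

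**Assumption 1.** The function $f$ lies in $\mathcal F_L:=\{g\colon\mathcal X\to\mathbb R \mid \mathrm{Lip}(g)<L\}$.

**Protocol.** In round $n=1,2,\dots$, an algorithm queries a point $x_n\in\mathcal X$ and observes $f(x_n)$. It then outputs a recommendation $x_n^\star\in\mathcal X$ and a certificate $\xi_n\ge0$. Each choice is a deterministic function of the values observed before it. The algorithm is *certified* if its run on every $L$-Lipschitz function $g$ satisfies $\max g-g(x_n^\star)\le\xi_n$ for all $n$. The *sample complexity* of a certified algorithm $A$ on $f$ at accuracy $\varepsilon>0$ is

$$\sigma(A,f,\varepsilon):=\inf\{n\ge1:\xi_n\le\varepsilon\}\in\{1,2,\dots\}\cup\{+\infty\}.$$

### 1.2 Contributions and Outline

Let $v_1$ be the volume of the unit ball, and set

$$I(f,\varepsilon):=\frac{L^d}{v_1}\int_{\mathcal X}\frac{\mathrm dx}{(\max f-f(x)+\varepsilon)^d}.$$

We prove the following result, stated formally as Theorem 3 in Section 4. It contains the main theorem of Bachoc et al. (2021, Theorem 3), including its explicit constants.

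**Theorem (informal).** *On a sufficiently regular domain, there is a constant $C$ such that, for all $f\in\mathcal F_L$ and all relevant accuracies $\varepsilon$, the certified DOO algorithm c.DOO satisfies*

$$\frac12\Big(1-\frac{\mathrm{Lip}(f)}L\Big)^d I(f,\varepsilon)\le\inf_A\sigma(A,f,\varepsilon)\le\sigma(\mathrm{c.DOO},f,\varepsilon)\le C\,I(f,\varepsilon).$$

The proof has three steps and invokes no earlier result.

- Section 2 shows that the points selected by c.DOO obey one separation inequality, valid for all depths and all function values at once.
- Section 3 turns this inequality into a family of disjoint balls, which gives the upper bound.
- Section 4 runs an arbitrary certified algorithm on one auxiliary function. This produces a cover by balls, which gives the lower bound.

### 1.3 Related Works

**Certified Lipschitz optimization.** Stopping once balls around the queries cover the domain is the rule of Evtushenko (1971). The upper envelope used in Section 4 is the Lipschitz extension of McShane (1934), on which the algorithm of Piyavskii (1972) and Shubert (1972) is built. For $d=1$, integral bounds are due to Danilin (1971) and Hansen et al. (1991). The DOO algorithm and its optimism inequality, (3) below, come from Perevozchikov (1990) and Munos (2011).

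**Comparison with existing upper bounds.** Bouttier et al. (2020) bounded the Piyavskii–Shubert algorithm by a sum of packing numbers of dyadic layers of $\max f-f$. Bachoc et al. (2021) proved the same bound for c.DOO and compared the sum with the integral. Layers are also used by de Montbrun and Gerchinovitz (2024) and by Potfer and Perchet (2026).

The two facts about selected cells that we use, optimism and a lower bound on their size, already appear in Bachoc et al. (2021). There, each fact is applied to its own layers. We add the two inequalities, and the layers become unnecessary.

**Comparison with existing lower bounds.** The lower bound of Bachoc et al. (2021) retains a single layer and so loses a logarithmic factor. Zhao (2026, Lemmas 1 and 2, Theorem 3) removed that factor. The key idea there is that each query accounts for a ball carrying a bounded part of the integral. Section 4 uses this idea, and we claim neither it nor the removal of the logarithm. Our contribution to that half is a shorter derivation.

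For the noiseless upper bound, Zhao quotes Bachoc et al. To our knowledge, the simplest earlier proof of the whole theorem therefore combines these two papers.

| | Earlier route | This paper |
|---|---|---|
| Upper bound | Form dyadic layers, pack each layer, rescale the packing numbers, bound them by volumes of enlarged layers, control the overlaps, and sum (Bachoc et al.) | One family of disjoint balls |
| Lower bound | Build an alternative function for each point, with a slack $\kappa\downarrow\varepsilon$; treat points near the recommendation separately; integrate radially over each ball; take a union bound (Zhao) | One alternative function and a union bound |

**Connections with mesh generation.** Counting well-spaced points by integrating a power of a Lipschitz sizing function is a standard technique for meshes; see Ruppert (1995) and Sheehy (2012). Lemma 1 is an instance of it. The continuous amortization of Burr et al. (2009) is a related method for subdivision algorithms.

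### 1.4 Notation

The closed ball with center $x$ and radius $r$ is $B_r(x)$. Its Lebesgue volume is $v_1r^d$. We set $\varepsilon_0:=L\operatorname{diam}(\mathcal X)$. Given an $L$-Lipschitz function $f$ and $\varepsilon>0$, we write

$$\lambda:=\frac{\mathrm{Lip}(f)}{L}\le1,\qquad \rho(x):=\frac{\max f-f(x)+\varepsilon}{L}>0.$$

The definitions give, for all $x,y\in\mathcal X$,

$$|\rho(x)-\rho(y)|\le\lambda\|x-y\|,\qquad I(f,\varepsilon)=\frac1{v_1}\int_{\mathcal X}\frac{\mathrm dx}{\rho(x)^d}.\tag{1}$$

If $\varepsilon\le\varepsilon_0$, then also $\rho\le2\varepsilon_0/L$. For $a\ge1$, we call a set $P\subset\mathcal X$ *$a$-sparse* if

$$\min\{\rho(p),\rho(q)\}<2a\,\|p-q\|\qquad\text{for all distinct }p,q\in P.\tag{2}$$

## 2 Warmup: Certified DOO Selects a Sparse Set

We recall c.DOO as defined by Bachoc et al. (2021). It uses an infinite $K$-ary tree of *cells* $X_{h,i}\subset\mathbb R^d$, where $h\ge0$ is the depth and $0\le i<K^h$. The root $X_{0,0}$ contains $\mathcal X$, and each cell is partitioned by its $K$ children. Each cell has a *representative* $x_{h,i}\in X_{h,i}$, which lies in $\mathcal X$ whenever the cell meets $\mathcal X$. The hypotheses on the tree are the original ones.

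**Assumption 2.** For some $R>0$ and $\delta\in(0,1)$, every cell of depth $h$ has diameter at most $R\delta^h$.

**Assumption 3.** For some $\nu>0$, we have $\|x_{h,i}-x_{h',i'}\|\ge\nu\delta^{\max(h,h')}$ whenever $(h,i)\ne(h',i')$.

> **Algorithm 1 (c.DOO).** Query $x_1=x_{0,0}$, and output $x_1^\star=x_1$ and $\xi_1=LR$. Make the root the only active cell. Then, in iteration $k=1,2,\dots$:
>
> 1. Select an active cell with the largest score $f(x_{h,i})+LR\delta^h$, breaking ties by any fixed rule. Let $y_k$ be its representative, let $h_k$ be its depth, and put $r_k:=R\delta^{h_k}$.
> 2. For each child of this cell that meets $\mathcal X$, start a new round $n$. Query the child's representative, recommend a best point $x_n^\star$ among those queried so far, and output $\xi_n=f(y_k)+Lr_k-f(x_n^\star)$.
> 3. In the active set, replace the selected cell by these children.

By construction, the active cells cover $\mathcal X$, each of them meets $\mathcal X$, and their representatives have been queried. Each iteration makes between $1$ and $K$ queries, and no cell is selected twice.

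**Proposition 1.** *Under Assumptions 2 and 3, c.DOO is certified. Let $a:=\max\{1,R/\nu\}$. For every $L$-Lipschitz $f$ and every $\varepsilon>0$, there is a finite $a$-sparse set $P$ with*

$$\sigma(\mathrm{c.DOO},f,\varepsilon)\le2+K|P|.$$

*Proof.* Let $f$ be $L$-Lipschitz. Some active cell contains a maximizer of $f$, and by Assumption 2 its score is at least $\max f$. Hence, for every $k$,

$$f(y_k)+Lr_k\ge\max f.\tag{3}$$

So the certificates in step 2 are valid. The certificate $\xi_1$ is valid because $\operatorname{diam}(\mathcal X)\le R$.

Only finitely many cells have $LR\delta^h>\varepsilon$, so there is a first iteration, say number $m+1$, with $Lr_{m+1}\le\varepsilon$. The point $y_{m+1}$ has already been queried, so the first certificate of this iteration is at most $Lr_{m+1}\le\varepsilon$. Therefore $\sigma(\mathrm{c.DOO},f,\varepsilon)\le1+Km+1$.

For $k\le m$, adding $\max f-f(y_k)\le Lr_k$ and $\varepsilon<Lr_k$ gives $\rho(y_k)<2r_k$. For distinct $j,k\le m$, Assumption 3 then yields

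$$\min\{\rho(y_j),\rho(y_k)\}<2\min\{r_j,r_k\}\le\frac{2R}{\nu}\|y_j-y_k\|.$$

Thus $P:=\{y_1,\dots,y_m\}$ has $m$ elements and is $a$-sparse. ∎

## 3 From Sparse Sets to the Integral

To count the points of a sparse set, we use the same condition on the domain as Bachoc et al. (2021, Theorem 3).

**Assumption 4.** There are $\gamma\in(0,1]$ and $r_0>\varepsilon_0/(2L)$ such that $\operatorname{vol}(B_r(x)\cap\mathcal X)\ge\gamma v_1r^d$ for all $x\in\mathcal X$ and $0<r<r_0$.

**Lemma 1.** *Let Assumption 4 hold, let $f$ be $L$-Lipschitz, and let $\varepsilon\in(0,\varepsilon_0]$ and $a\ge1$. Every finite $a$-sparse set $P$ satisfies*

$$|P|\le\frac{(4a+2)^d}{\gamma}\,I(f,\varepsilon).$$

*Proof.* Put $t:=1/(4a+1)\le1/5$. For distinct $p,q\in P$, (1) and (2) give

$$\rho(p)+\rho(q)\le2\min\{\rho(p),\rho(q)\}+\|p-q\|<\|p-q\|/t.$$

So the balls $B_{t\rho(p)}(p)$, $p\in P$, are pairwise disjoint. Their radii are at most $2\varepsilon_0/(5L)<r_0$, so Assumption 4 applies to them. By (1), $\rho\le(1+t)\rho(p)$ on $B_{t\rho(p)}(p)\cap\mathcal X$. Hence

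$$I(f,\varepsilon)\ge\sum_{p\in P}\frac{\gamma\,(t\rho(p))^d}{((1+t)\rho(p))^d}=\frac{\gamma\,|P|}{(4a+2)^d}.\qquad∎$$

**Theorem 1.** *Let Assumptions 2–4 hold, and let $a:=\max\{1,R/\nu\}$. For every $L$-Lipschitz $f$ and every $\varepsilon\in(0,\varepsilon_0]$,*

$$\sigma(\mathrm{c.DOO},f,\varepsilon)\le\frac{(K+2)(4a+2)^d}{\gamma}\,I(f,\varepsilon).$$

*Proof.* Let $M$ be the upper bound in Lemma 1. A single point is $a$-sparse, so $M\ge1$. Proposition 1 now gives $\sigma(\mathrm{c.DOO},f,\varepsilon)\le2+KM\le(K+2)M$. ∎

**Remark 1 (Piyavskii–Shubert).** Lemma 1 also gives the multivariate bound that Hansen et al. (1991) asked for, first obtained by combining Bouttier et al. (2020) with Bachoc et al. (2021). This remark is not needed for the main theorem.

The algorithm PS forms $\hat f_n:=\min_{i\le n}\{f(x_i)+L\|\cdot-x_i\|\}\ge f$ and recommends a best queried point. It outputs $\xi_n=\max\hat f_n-f(x_n^\star)$ and takes for $x_{n+1}$ a maximizer of $\hat f_n$. For integers $i<j\le\sigma(\mathrm{PS},f,\varepsilon)$, we have

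$$f(x_i)+L\|x_j-x_i\|\ge\hat f_{j-1}(x_j)=\max\hat f_{j-1}.$$

The right side is at least $\max f$, and it exceeds $f(x_i)+\varepsilon$ because $\xi_{j-1}>\varepsilon$. Adding these two bounds gives $\rho(x_i)<2\|x_j-x_i\|$. The queries up to the stopping time are therefore distinct and form a $1$-sparse set. Under the hypotheses of Lemma 1, it follows that $\sigma(\mathrm{PS},f,\varepsilon)\le6^dI(f,\varepsilon)/\gamma$.

## 4 Optimality of the Integral

For the lower bound we use the largest $L$-Lipschitz function that agrees with $f$ at the queries and at the recommendation. Treating the recommendation as one more data point avoids any case distinction. Assumptions 2–4 play no role here.

**Theorem 2.** *For every certified algorithm $A$, every $f\in\mathcal F_L$ and every $\varepsilon>0$,*

$$\sigma(A,f,\varepsilon)+1\ge(1-\lambda)^d\,I(f,\varepsilon).$$

*Proof.* We may assume that $n:=\sigma(A,f,\varepsilon)$ is finite. From the run of $A$ on $f$, define

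$$S:=\{x_1,\dots,x_n,x_n^\star\},\qquad g(x):=\min_{s\in S}\big\{f(s)+L\|x-s\|\big\}.$$

The function $g$ is $L$-Lipschitz and equals $f$ on $S$. So $A$ makes the same queries and outputs on $g$ as on $f$ during the first $n$ rounds. Since $A$ is certified,

$$\max g\le g(x_n^\star)+\xi_n\le\max f+\varepsilon.$$

Fix $x\in\mathcal X$, and let $s\in S$ attain the minimum defining $g(x)$. The last display gives $\|x-s\|\le\rho(s)$, and then (1) gives $\rho(x)\ge(1-\lambda)\rho(s)$. Consequently, for all $x\in\mathcal X$,

$$\frac{(1-\lambda)^d}{\rho(x)^d}\le\sum_{s\in S}\frac{\mathbf 1\{x\in B_{\rho(s)}(s)\}}{\rho(s)^d}.$$

Each summand has integral at most $v_1$ over $\mathcal X$. Therefore $(1-\lambda)^dI(f,\varepsilon)\le|S|\le n+1$. ∎

We can now state the full result.

**Theorem 3.** *Let Assumptions 2–4 hold, and let $a:=\max\{1,R/\nu\}$. For all $f\in\mathcal F_L$ and all $\varepsilon\in(0,\varepsilon_0]$,*

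$$\frac12\Big(1-\frac{\mathrm{Lip}(f)}L\Big)^dI(f,\varepsilon)\le\inf_A\sigma(A,f,\varepsilon)\le\sigma(\mathrm{c.DOO},f,\varepsilon)\le\frac{(K+2)(4a+2)^d}{\gamma}\,I(f,\varepsilon),$$

*where the infimum is over all certified algorithms.*

*Proof.* The first inequality follows from Theorem 2 and $\sigma+1\le2\sigma$. The second holds because c.DOO is certified (Proposition 1). The third is Theorem 1. ∎

**Comparison of the constants.** Theorem 3 of Bachoc et al. (2021) is the same chain of inequalities under the same hypotheses. In place of our factors $1/2$ and $(K+2)(4a+2)^d$, it has, respectively,

$$\frac{1}{4\cdot2^{7d}\,\big(1+\lceil\log_2(\varepsilon_0/\varepsilon)\rceil\big)}\qquad\text{and}\qquad(2+Kb)\,128^d.$$

Here $b=1$ if $\nu\ge R$, and $b=(4R/\nu)^d$ otherwise. The first of these factors is less than $1/2$. For the second, $b\ge a^d$ in both cases, so

$$(K+2)(4a+2)^d\le3K(6a)^d\le Kb\,18^d<(2+Kb)\,128^d.$$

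Their theorem thus follows from ours, with its stated constants.

## 5 Conclusions and Open Problems

**Contributions.** We derived the integral bounds for certified Lipschitz optimization from one family of disjoint balls and one cover by balls. In both, the radius is proportional to $\rho$, so it cancels when $\rho^{-d}$ is integrated over a ball. The proofs use only the triangle inequality and bounds on the volumes of balls. They therefore apply unchanged to a compact metric space with a Borel measure, provided that every ball of radius $r$ has measure at most $v_1r^d$ and that Assumption 4 holds.

**Limitations and open problems.** The factor $(1-\lambda)^d$ matches the original theorem but is not optimal. In the proof of Theorem 2, one can keep the bound $\rho(x)\ge\rho(s)-\lambda\|x-s\|$ and integrate it radially. This replaces $(1-\lambda)^{-d}$ by $d\int_0^1u^{d-1}(1-\lambda u)^{-d}\,\mathrm du$, which recovers the sharp constant of Zhao (2026).

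Our upper and lower bounds still differ by a factor exponential in $d$, and we do not know the best such factor for a single algorithm. Finally, Theorem 2 gives no information when $\mathrm{Lip}(f)=L$. In that case the integral can greatly overestimate the optimal sample complexity (Bachoc et al., 2021, Proposition 3), and we do not address which functions behave this way.
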